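\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\bs{{\mathbf s}}
\newcommand{\rep}[1]{\langle #1\rangle}

\begin{document}

\title[The uniform Einsiedler--Kleinbock problem]{Irrational counterexamples to the uniform Einsiedler--Kleinbock problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime number. We construct an infinite closed subset of $\R/\Z$, invariant under multiplication by $p$, on which Dirichlet's theorem is nearly sharp at infinitely many scales, the same for all its points. We deduce that the uniform version of a conjecture of Einsiedler and Kleinbock fails for a dense set of pairs in $\R\times\Q_p$ with irrational coordinates. This answers a question of Schleischitz.
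\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $\Vert\cdot\Vert$ denote the distance to the nearest integer. De Mathan and Teuli\'e \cite{MT04} asked in 2004 whether every real number $\xi$ satisfies
\begin{equation}\label{eq:PLC}
\inf_{n\ge1}\ n\cdot\Vert n\xi\Vert\cdot|n|_p=0 .
\end{equation}
This is now known as the $p$-adic Littlewood conjecture. In 2007, Einsiedler and Kleinbock \cite{EK07} proved that its set of exceptions has Hausdorff dimension zero. They also proposed a conjecture involving a real number $\alpha$ and a $p$-adic number $\beta$, which predicts that
\begin{equation}\label{eq:EK}
\inf_{q,r\in\Z\setminus\{0\}}\ |q|\cdot|q\alpha-r|\cdot|q\beta-r|_p=0 .
\end{equation}
Both conjectures are open. The links between them are discussed in \cite{BB22}.

Bandi, Fregoli, and Kleinbock \cite{BFK} formulated a uniform version of the classical Littlewood conjecture, in which the factor $|q|$ is replaced by an upper bound for it. Schleischitz disproved this version in \cite{Sch1}, and then studied in \cite{Sch2} the uniform version of \eqref{eq:EK}.

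\begin{definition}\label{Def:E}
For $(\alpha,\beta)$ in $\R\times\Q_p$ and a real number $Q\ge1$, set
$$
E(\alpha,\beta;Q)=Q\cdot\inf\bigl\{|q\alpha-r|\cdot|q\beta-r|_p \ :\ q,r\in\Z\setminus\{0\},\ |q|\le Q\bigr\}.
$$
The pair $(\alpha,\beta)$ is called exceptional if $E(\alpha,\beta;Q)$ does not tend to $0$ as $Q$ tends to infinity.
\end{definition}

The exceptional pairs are the counterexamples to the property named (U.EK) in \cite{Sch2}. Schleischitz showed that $(\alpha,0)$ is exceptional for a residual set of real numbers $\alpha$, and that the set of all exceptional pairs is meager \cite[Theorem 1.1 and Corollary 2.7]{Sch2}. He asked in \cite[Problem 1]{Sch2} whether there is any exceptional pair with $\beta\ne0$.

The difficulty comes from the fact that $r$ is unbounded in Definition \ref{Def:E}. When $\beta=0$, very large values of $r$ are harmless, because $|r|\cdot|r|_p\ge1$. When $\beta\neq0$, a lower bound for $E(\alpha,\beta;Q)$ at a single value of $Q$ already constrains the entire Hensel expansion of $\beta$. Infinitely many constraints of this kind have to be met at once.

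Our first result gives a positive answer to Schleischitz's question.

\begin{theorem}\label{Th:EK}
Let $p$ be a prime number and $0<\eps<1$. There are uncountably many pairs $(\alpha,\beta)$ in $\R\times\Z_p$, with $\alpha$ and $\beta$ irrational, such that
$$
\limsup_{Q\to\infty}E(\alpha,\beta;Q)\ge1-\eps .
$$
Furthermore, the exceptional pairs with both coordinates irrational are dense in $\R\times\Q_p$.
\end{theorem}

By Dirichlet's theorem, the upper limit is at most $1$ whenever $\alpha\ne0$ and $\beta$ is in $\Z_p$. Thus the constant in Theorem \ref{Th:EK} is best possible, up to $\eps$.

Theorem \ref{Th:EK} is deduced from the following statement on real numbers.

\begin{theorem}\label{Th:K}
Let $p$ be a prime number and $0<\eps<1$. There exist an uncountable closed subset $K$ of $\R/\Z$ with $pK=K$ and an unbounded set $\mathcal Q$ of real numbers greater than $1$ such that
$$
\Vert q\xi\Vert\ge\frac{1-\eps}{Q}
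$$
for every $\xi$ in $K$, every $Q$ in $\mathcal Q$, and every integer $q$ with $1\le q\le Q$.
\end{theorem}

To compare Theorem \ref{Th:K} with the $p$-adic Littlewood conjecture, observe that \eqref{eq:PLC} is equivalent to
\begin{equation}\label{eq:liminf}
\liminf_{Q\to\infty}\ Q\cdot\inf\{\Vert qp^k\xi\Vert \ :\ 1\le q\le Q,\ k\ge0\}=0 .
\end{equation}
Theorem \ref{Th:K} shows that the lower limit in \eqref{eq:liminf} cannot be replaced by a limit: the upper limit can be arbitrarily close to Dirichlet's bound $1$. It does not disprove \eqref{eq:PLC}, which holds for all the numbers we construct.

The elements of $K$ are defined by their expansions in base $p$. At each scale in $\mathcal Q$, these expansions split into long periodic runs of carefully matched lengths, and the rational numbers represented by two consecutive periods are Farey neighbours. The main point is to recover such a splitting at a larger scale using only the blocks available at the previous one. Two ingredients have appeared before. The invariance of a determinant under the substitution $(U,V)\mapsto(U,UV)$ underlies the continued fraction expansions found by B\"ohmer \cite{Bo27} and by Adams and Davison \cite{AD77}. The choice of an exponent modulo the multiplicative order of the base was used by Roy and Schleischitz \cite{RS19} to construct numbers almost all of whose convergents lie in a Cantor set.

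Section 2 contains two complementary results, one on several primes and one on power series over a finite field. Three lemmas are given in Section 3. Theorem \ref{Th:K} is established in Section 4 and the other theorems in Section 5. We end with some open questions.

\section{Several primes and fields of power series}

Schleischitz \cite{Sch2} also considered the extension of Definition \ref{Def:E} to several primes. A short argument based on a theorem of Furstenberg shows that Theorem \ref{Th:EK} has no analogue there.

\begin{theorem}\label{Th:S}
Let $p_1,\ldots,p_k$ be distinct prime numbers, with $k\ge2$. Let $\alpha$ be in $\R$ and $\beta_j$ in $\Q_{p_j}$, for $1\le j\le k$. If $\beta_1,\ldots,\beta_k$ are not all zero, then there is a positive integer $q$ such that
$$
\inf_{r\in\Z\setminus\{0\}}\ |q\alpha-r|\prod_{j=1}^k|q\beta_j-r|_{p_j}=0 .
$$
\end{theorem}

Now let $\F$ be a finite field. For a nonzero $\xi$ in $\F((T^{-1}))$, set $|\xi|=2^{\deg\xi}$. We write $\Vert\xi\Vert$ for the distance from $\xi$ to $\F[T]$. The analogue of \eqref{eq:PLC}, with $T$ in place of $p$, was disproved in characteristic $3$ by Adiceam, Nesharim, and Lunnon \cite{ANL21}, and in every odd characteristic by Lai and Sprang \cite{LS26}. These works leave out characteristic $2$. Our construction applies in every characteristic, and it gives the optimal constant.

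\begin{theorem}\label{Th:F}
Let $\F$ be a finite field. There exist $\xi=\sum_{i\ge1}c_iT^{-i}$ in $\F((T^{-1}))$ and infinitely many positive integers $\mu$ such that
$$
\Vert qT^k\xi\Vert\ge2^{-\mu}
$$
for every $k\ge0$ and every nonzero $q$ in $\F[T]$ of degree less than $\mu$. Equivalently, for each of these $\mu$, all the Hankel determinants
$$
\det(c_{k+i+j-1})_{1\le i,j\le\mu},\qquad k\ge0,
$$
are nonzero.
\end{theorem}

The equivalence is seen by writing down the coefficients of $T^{-1},\ldots,T^{-\mu}$ in $qT^k\xi$.

\section{Auxiliary results}

All our words are written on the alphabet $\{0,1\}$, and finite words are nonempty. For a finite word $U=u_1\ldots u_m$, we let $\ell(U)=m$ denote its length and we set
$$
\rep U=\frac{p^m-1}{p-1},\qquad [U]=\sum_{i=1}^m u_ip^{m-i},\qquad v(U)=(\rep U,[U])\in\Z^2 .
$$
For two finite words $U$ and $V$, put
$$
\Delta(U,V)=|\det(v(U),v(V))| .
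$$
Since $v(UV)=p^{\ell(V)}v(U)+v(V)$, we have
\begin{equation}\label{eq:Delta}
\Delta(U,UV)=\Delta(U,V)=\Delta(V,U),\qquad \Delta(UU,V)=(p^{\ell(U)}+1)\,\Delta(U,V).
\end{equation}
Modulo $p$, the vector $v(U)$ is equal to $(1,u_m)$. Hence $\Delta(U,V)$ is coprime to $p$ when $U$ and $V$ end with different letters. By the Euclidean algorithm, $\rep U$ and $\rep V$ are coprime when $\ell(U)$ and $\ell(V)$ are coprime.

To an infinite word $\bs=s_1s_2\ldots$ we attach the number
$$
x(\bs)=(p-1)\sum_{i\ge1}s_ip^{-i}\in[0,1].
$$
Then
\begin{equation}\label{eq:x}
x(U\bs)=\frac{(p-1)[U]+x(\bs)}{p^{\ell(U)}},\qquad x(U^\infty)=\frac{[U]}{\rep U}.
\end{equation}
In particular, deleting the first letter of $\bs$ multiplies $x(\bs)$ by $p$ modulo $1$.

The first lemma explains the role of Farey neighbours.

\begin{lemma}\label{Lem:runs}
Let $0<\gamma<1$, $\delta=\gamma^2/4$, and $H>0$. Let
$$
\bs=R_0^{n_0}R_1^{n_1}R_2^{n_2}\ldots,
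$$
where the $R_i$ are finite words and the $n_i$ are positive integers. Write $x(R_i^\infty)=a_i/b_i$, with integers $a_i$ and $b_i\ge1$, and set $Q_i=p^{n_i\ell(R_i)}\,b_{i+1}$. Assume that, for every $i\ge0$,
$$
|b_ia_{i+1}-a_ib_{i+1}|=1,\qquad b_i\le\delta H,\qquad H\le Q_i\le(1+\delta)H .
$$
Then, for all integers $k\ge0$ and $q$ with $1\le q\le(1-\gamma)H$, we have
$$
\Vert qp^kx(\bs)\Vert\ge\frac{1-\gamma}{H}.
$$
\end{lemma}

\begin{proof}
For $i\ge0$, set
$$
y_i=x(R_i^{n_i}R_{i+1}^{n_{i+1}}\ldots),\qquad e_i=b_iy_i-a_i,\qquad \sigma_i=b_ia_{i+1}-a_ib_{i+1}.
$$
By \eqref{eq:x}, we can write $x(R_i^{n_i}R_{i+1}^\infty)=P_i/Q_i$ with an integer $P_i$. Prefixing two infinite words with $R_i^{n_i}$ divides the difference of their values by $p^{n_i\ell(R_i)}$. Comparing $R_{i+1}^\infty$ with $R_{i+1}^{n_{i+1}}R_{i+2}^{n_{i+2}}\ldots$ and with $R_i^\infty$, we get
\begin{equation}\label{eq:PQ}
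y_i=\frac{P_i+e_{i+1}}{Q_i},\qquad b_iP_i-a_iQ_i=\sigma_i .
\end{equation}
Therefore
\begin{equation}\label{eq:rec}
e_i=\frac{\sigma_i+b_ie_{i+1}}{Q_i}.
\end{equation}
The supremum $S$ of the $|e_i|$ is finite, since $|e_i|\le b_i\le\delta H$. By \eqref{eq:rec}, it satisfies $S\le H^{-1}+\delta S$, so $S\le(1+2\delta)/H$. It follows that $b_i|e_{i+1}|\le2\delta$, and a second use of \eqref{eq:rec} gives
\begin{equation}\label{eq:size}
\frac{1-3\delta}{H}\le|e_i|\le\frac{1+2\delta}{H},\qquad i\ge0 .
\end{equation}

Let $k$ and $q$ be as in the statement. There are $i\ge0$ and $j$ with $0\le j<n_i\ell(R_i)$ such that $p^kx(\bs)\equiv p^jy_i$ modulo $1$. The number $G=Q_i/p^j$ is an integer dividing $Q_i$. Let $r$ be any integer and put $z=qP_i-rG$. We infer from \eqref{eq:PQ} that
\begin{equation}\label{eq:key}
qp^jy_i-r=\frac{z+qe_{i+1}}{G},\qquad b_iz\equiv\sigma_iq\pmod G .
\end{equation}
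Set $\tau=1-q/H$. Then $\tau\ge\gamma>2\delta$, and \eqref{eq:size} yields
\begin{equation}\label{eq:tau}
1-q|e_{i+1}|\ge\tau-2\delta>0 .
\end{equation}
We distinguish three cases.

If $z=0$, then $G$ divides $q$, and $|qp^jy_i-r|\ge|e_{i+1}|\ge(1-3\delta)/H$.

If $|z|\ge2$, then \eqref{eq:tau} gives $|qp^jy_i-r|\ge1/G\ge(1-\delta)/H$.

If $|z|=1$, then one of the integers $q\pm b_i$ is a multiple of $G$. It is smaller than $Q_i$, because $q+b_i\le(1-\gamma+\delta)H<H$, hence it is at most $Q_i-G$. Thus
$$
G\le Q_i-q+b_i\le(\tau+2\delta)H,
$$
and \eqref{eq:tau} gives
$$
|qp^jy_i-r|\ge\frac{\tau-2\delta}{(\tau+2\delta)H}\ge\Bigl(1-\frac{4\delta}{\tau}\Bigr)\frac1H\ge\frac{1-\gamma}{H}.
$$
Since $3\delta\le\gamma$, the required bound holds in all three cases.
\end{proof}

The second lemma produces Farey neighbours from two given blocks.

\begin{lemma}\label{Lem:Farey}
Let $C$ and $D$ be finite words of coprime lengths which end with different letters, and set $\Delta=\Delta(C,D)$. Let $h\ge0$ be an even integer and $w_0$ a positive integer. There exist concatenations $U$ and $W$ of copies of $C$ and $D$, of lengths $u$ and $w$, such that:
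\begin{enumerate}
\item $u>w\ge w_0$, the integer $u$ is even, and $\gcd(u,w(w+h))=1$;
\item $U$ and $W$ end with different letters;
\item $\Delta(U,W)=\Delta$;
\item $\Delta$ divides both $\rep U$ and $[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p$ does not divide $\Delta$, there is an even positive integer $M$ such that $p^M\equiv1$ modulo $(p-1)\Delta$. Let $j$ be the product of the primes which divide $M$ but not $\ell(C)$. The length $c$ of the word $C_1=D^jC$ is coprime to $M$ and to $\ell(D)$.

For every prime divisor of $M$, there is a residue class modulo this prime containing neither $0$ nor $-h$. For the prime $2$, this holds because $h$ is even. Consequently, we can choose $i\ge1$ in such a way that $W=C_1^iD$ has length $w\ge w_0$ with $\gcd(w(w+h),M)=1$. Note that $\gcd(w,c)=1$.

By the Chinese remainder theorem, there is $t\ge1$ such that $u=tw+c$ is divisible by $M$ and is congruent to $1$ modulo every prime which divides $w+h$ but not $w$. As $\gcd(u,w)=\gcd(c,w)=1$, the word $U=W^tC_1$ satisfies (1). It ends with $C$, while $W$ ends with $D$, and this gives (2). By \eqref{eq:Delta},
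$$
\Delta(U,W)=\Delta(C_1,W)=\Delta(C_1,D)=\Delta(C,D),
$$
which is (3). Finally, $\Delta$ divides $\rep U$, since $M$ divides $u$. By (3), it then divides $\rep W[U]$. As $\rep W$ is coprime to $\rep U$, we obtain (4).
\end{proof}

The last lemma is needed only for Theorem \ref{Th:S}.

\begin{lemma}[Furstenberg]\label{Lem:Fu}
Let $p_1$ and $p_2$ be distinct prime numbers. A closed subset of $\R/\Z$ which is mapped into itself by multiplication by $p_1$ and by $p_2$ is either $\R/\Z$ or a finite set of rational points.
\end{lemma}

\begin{proof}
See \cite[Part IV]{Fu67}.
\end{proof}

\section{Proof of Theorem \ref{Th:K}}

Fix $\gamma$ in $(0,1)$ with $(1-\gamma)^2\ge1-\eps$. Set $\delta=\gamma^2/4$ and $\eta=\frac12\log(1+\delta)$. We call a pair $(C,D)$ of finite words \emph{admissible} if their lengths are coprime, their last letters are different, and there is an even integer $h\ge0$ such that
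\begin{equation}\label{eq:adm}
\bigl|\log\bigl(p^{-h}\Delta(C,D)\bigr)\bigr|<\eta .
\end{equation}
The pair of one-letter words $(0,1)$ is admissible, with $h=0$.

Let $X(C,D)$ be the set of all suffixes of infinite concatenations of copies of $C$ and $D$. It is the union of finitely many shifts of the compact set formed by these concatenations. Hence it is nonempty, compact, and stable under the shift.

The inductive step is the following.

\begin{proposition}\label{Prop:step}
Let $(C,D)$ be an admissible pair and $H_0$ a positive real number. There exist an admissible pair $(C',D')$ of concatenations of copies of $C$ and $D$, and a real number $H\ge H_0$, such that
$$
\Vert q\,x(\bs)\Vert\ge\frac{1-\gamma}{H}
$$
for every $\bs$ in $X(C',D')$ and every integer $q$ with $1\le q\le(1-\gamma)H$.
\end{proposition}

We first define the new pair, then check that it is admissible, and finally establish the lower bound.

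\begin{proof}
$\bullet$ \emph{Definition of $(C',D')$.}
Set $\Delta=\Delta(C,D)$ and let $h$ be as in \eqref{eq:adm}. Choose $w_0$ so large that
\begin{equation}\label{eq:w0}
|\log(p^{-h}\Delta)|+2\,|\log(1-p^{-w_0})|<\eta .
\end{equation}
Let $U,W,u,w$ be given by Lemma \ref{Lem:Farey}. They are fixed from now on. Since $w(u+w)$ is coprime to $u$, there are arbitrarily large integers $L$ with
$$
L\equiv0\pmod{w(u+w)},\qquad L\equiv w+h\pmod u .
$$
For such an $L$, define integers $m,n,N$ by
\begin{equation}\label{eq:L}
L=mw=n(u+w),\qquad Nu+w=L+u-h .
\end{equation}
They tend to infinity with $L$, and we assume that they are at least $2$. Put
$$
Y=WU^NW^{m-1},\qquad Z=WU^N(WU)^{n-1},\qquad (C',D')=(YY,Z).
$$
We show that this pair has the required properties when $L$ is large enough.

\smallskip
$\bullet$ \emph{The pair $(C',D')$ is admissible.}
We have
$$
\ell(Y)=Nu+L,\qquad \ell(Z)=(N-1)u+L .
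$$
Since $\gcd(u,L)=\gcd(u,w+h)=1$ and $u$ is even, these two lengths are odd and coprime. Thus $\ell(C')$ and $\ell(D')$ are coprime. The word $C'$ ends with $W$ and $D'$ ends with $U$, so their last letters are different.

Write $Y^\infty=WU^N\bs'$ and $Z^\infty=WU^N\bs''$. The word $\bs'$ begins with $W^{m-1}$ and $\bs''$ begins with $(WU)^{n-1}$. As $L$ tends to infinity, $|x(\bs')-x(\bs'')|$ therefore tends to
$$
|x(W^\infty)-x((WU)^\infty)|=\frac{\Delta(W,WU)}{\rep W\rep{WU}}=\frac{\Delta}{\rep W\rep{WU}} .
$$
By \eqref{eq:Delta} and \eqref{eq:x}, we have
\begin{equation}\label{eq:newDelta}
\Delta(C',D')=(p^{\ell(Y)}+1)\,\rep Y\rep Z\,p^{-w-Nu}\,|x(\bs')-x(\bs'')| .
\end{equation}
Set
\begin{equation}\label{eq:newh}
h'=h+2\ell(Y)+\ell(Z)-(N+1)u-3w .
\end{equation}
This integer is positive for large $L$. It is even, because $h$ and $u$ are even while $\ell(Z)$ and $w$ are odd. It follows from \eqref{eq:newDelta} that
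$$
\lim_{L\to\infty}p^{-h'}\Delta(C',D')=\frac{p^{-h}\Delta}{(1-p^{-w})(1-p^{-u-w})}.
$$
In view of \eqref{eq:w0}, the pair $(C',D')$ is admissible when $L$ is large enough.

\smallskip
$\bullet$ \emph{The lower bound.}
Consider the words
$$
A=U^NW^m,\qquad B=U^{N-1}(UW)^n .
$$
They satisfy $YW=WA$ and $ZW=WB$. Hence an infinite concatenation of copies of $Y$ and $Z$ consists of $W$ followed by an infinite concatenation of copies of $A$ and $B$. Since $A$ ends with $W$, every element of $X(C',D')$ is a suffix of an infinite concatenation of copies of $A$ and $B$. It is thus enough to check that Lemma \ref{Lem:runs} applies to every such concatenation, with one and the same $H\ge H_0$.

We cut the concatenation into the runs $U^N$, $W^m$, $U^{N-1}$, and $(UW)^n$. For the periods $U$, $W$, and $UW$, we take for $(b_i,a_i)$ the vectors
$$
\frac{v(U)}{\Delta},\qquad v(W),\qquad v(UW),
$$
respectively. The first one has integer coordinates, by Lemma \ref{Lem:Farey}. Of two consecutive runs, exactly one has period $U$. Since $\Delta(U,W)=\Delta(U,UW)=\Delta$, we get $|b_ia_{i+1}-a_ib_{i+1}|=1$ for every $i$.

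A run $U^N$ is followed by a run of period $W$, and a run $U^{N-1}$ by a run of period $UW$. The other runs have length $L$ and are followed by a run of period $U$. Consequently, every $Q_i$ is one of the three numbers
\begin{equation}\label{eq:three}
p^{Nu}\rep W,\qquad p^{(N-1)u}\rep{UW},\qquad p^L\rep U/\Delta .
\end{equation}
By \eqref{eq:L}, their quotients by $p^{Nu+w}/(p-1)$ are
$$
1-p^{-w},\qquad 1-p^{-u-w},\qquad (1-p^{-u})\,p^h/\Delta ,
$$
and by \eqref{eq:w0} these lie between $\exp(-\eta)$ and $\exp(\eta)$. Setting
$$
H=\exp(-\eta)\,\frac{p^{Nu+w}}{p-1},
$$
we obtain $H\le Q_i\le(1+\delta)H$ for every $i$. Finally, $b_i\le\rep{UW}$, a bound which does not depend on $L$. So $b_i\le\delta H$ and $H\ge H_0$ when $L$ is large enough. All the assumptions of Lemma \ref{Lem:runs} are then satisfied.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{Th:K}]
Start with $(C_0,D_0)=(0,1)$ and apply Proposition \ref{Prop:step} repeatedly. We get admissible pairs $(C_j,D_j)$ and real numbers $H_j>j/(1-\gamma)$, for $j\ge1$. The nonempty compact sets $X(C_j,D_j)$ form a decreasing sequence, so their intersection $X$ is nonempty, compact, and stable under the shift. The image $K_0$ of $x(X)$ in $\R/\Z$ is a nonempty closed set with $pK_0\subset K_0$.

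Let $\mathcal Q$ be the set of the numbers $(1-\gamma)H_j$. For $\xi$ in $K_0$, $Q$ in $\mathcal Q$, and $1\le q\le Q$, we have
$$
\Vert q\xi\Vert\ge\frac{(1-\gamma)^2}{Q}\ge\frac{1-\eps}{Q}.
$$
In particular, $K_0$ contains no rational point.

Let $K$ be a minimal nonempty closed subset of $K_0$ with $pK\subset K$. By minimality, $pK=K$ and every point of $K$ is recurrent. An isolated point of $K$ would thus be periodic, hence rational. We conclude that $K$ is perfect, and so it is uncountable.
\end{proof}

\section{Proofs of Theorems \ref{Th:EK}, \ref{Th:S}, and \ref{Th:F}}

\begin{proof}[Proof of Theorem \ref{Th:EK}]
Let $K$ and $\mathcal Q$ be given by Theorem \ref{Th:K}, and represent the points of $K$ by numbers in $[0,1)$. Let $\alpha$ be any of these uncountably many numbers. It is irrational, since $\mathcal Q$ is unbounded. As $pK=K$, there are $\xi_0=\alpha,\xi_1,\xi_2,\ldots$ in $K$ and digits $d_0,d_1,\ldots$ in $\{0,\ldots,p-1\}$ such that $p\xi_{k+1}=\xi_k+d_k$ for $k\ge0$. Set
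$$
N_k=\sum_{i=0}^{k-1}d_ip^i,\qquad \beta=-\sum_{i\ge0}d_ip^i\in\Z_p .
$$
Then $p^k\xi_k=\alpha+N_k$ and $\beta\equiv-N_k$ modulo $p^k$.

Let $Q$ be in $\mathcal Q$ and let $q,r$ be integers with $0<|q|\le Q$. We allow $r=0$. If $k\ge0$ and $p^k$ divides $q\beta-r$, then $p^k$ divides $r+qN_k$, and
$$
p^{-k}|q\alpha-r|=\Bigl|q\xi_k-\frac{r+qN_k}{p^k}\Bigr|\ge\Vert q\xi_k\Vert\ge\frac{1-\eps}{Q}.
$$
This bounds $k$, so $q\beta\ne r$. Since $\mathcal Q$ is unbounded, $\beta$ is irrational. Taking for $k$ the $p$-adic valuation of $q\beta-r$, we get
\begin{equation}\label{eq:final}
|q\alpha-r|\cdot|q\beta-r|_p\ge\frac{1-\eps}{Q}.
\end{equation}
This proves the first assertion.

Now let $a/b$ be a rational number with $b\ge1$, and put $(\alpha',\beta')=(\alpha+a/b,\beta+a/b)$. For integers $q,r$ with $0<|q|\le Q/b$, set $r'=rb-qa$. By \eqref{eq:final},
$$
|q\alpha'-r|\cdot|q\beta'-r|_p=\frac{|qb\alpha-r'|\cdot|qb\beta-r'|_p}{b\,|b|_p}\ge\frac{1-\eps}{bQ}.
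$$
Thus $E(\alpha',\beta';Q/b)\ge(1-\eps)/b^2$ for every $Q\ge b$ in $\mathcal Q$, and $(\alpha',\beta')$ is exceptional. The second assertion follows, because $\Q$ is dense in $\R\times\Q_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:S}]
Multiplying $\alpha,\beta_1,\ldots,\beta_k$ by a common positive integer, which can afterwards be absorbed in $q$, we may assume that $\beta_j$ is in $\Z_{p_j}$ for every $j$. We may also assume that $\beta_1\ne0$. For $a,b\ge0$, choose an integer $N_{a,b}$ congruent to $\beta_1$ modulo $p_1^a$ and to $\beta_2$ modulo $p_2^b$. The point
$$
\xi_{a,b}=\frac{\alpha-N_{a,b}}{p_1^ap_2^b}\in\R/\Z
$$
does not depend on this choice, and $p_1\xi_{a+1,b}=p_2\xi_{a,b+1}=\xi_{a,b}$. Hence the set of limit points of $\xi_{a,b}$, as $\min\{a,b\}$ tends to infinity, is a nonempty closed set to which Lemma \ref{Lem:Fu} applies. It contains a rational point, say of denominator $q$.

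Therefore $\Vert q\xi_{a,b}\Vert$ tends to $0$ along a sequence of pairs for which $\min\{a,b\}$ tends to infinity. For each of these pairs there is an integer $r$, congruent to $qN_{a,b}$ modulo $p_1^ap_2^b$, such that
$$
\Vert q\xi_{a,b}\Vert=\frac{|q\alpha-r|}{p_1^ap_2^b}\ge|q\alpha-r|\prod_{j=1}^k|q\beta_j-r|_{p_j}.
$$
These integers $r$ tend to $q\beta_1$ in $\Q_{p_1}$, so they are ultimately nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:F}]
Replace $p$ by $T$ in the definitions of $\rep U$, $[U]$, $v(U)$, and $x(\bs)$. Then $|x(\bs)|\le1$ for every $\bs$. Let $\Delta(U,V)$ be the polynomial $\det(v(U),v(V))$, regarded up to a factor in $\F^\times$. The identities \eqref{eq:Delta} and \eqref{eq:x}, and the two coprimality statements between them, hold over $\F[T]$. Lemma \ref{Lem:Farey} also holds, with the same proof: the integer $M$ exists because $T$ is invertible in the finite ring $\F[T]/((T-1)\Delta)$.

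Call $(C,D)$ admissible if the lengths are coprime, the last letters are different, and $h=\deg\Delta(C,D)$ is even. Starting from such a pair, define $(C',D')$ exactly as in Section 4. For large $L$, the series $x(\bs')-x(\bs'')$ has the same degree as $\Delta/(\rep W\rep{WU})$, namely $h-u-2w+2$. The identity \eqref{eq:newDelta} holds without the absolute value, up to a constant factor. It shows that the degree of $\Delta(C',D')$ is the even integer $h'$ given by \eqref{eq:newh}. Thus $(C',D')$ is admissible.

Consider an infinite concatenation $\bs$ of copies of $A$ and $B$, cut into runs as in Section 4, and keep the notation of the proof of Lemma \ref{Lem:runs}. Every $\sigma_i$ is in $\F^\times$. By \eqref{eq:L}, the three polynomials in \eqref{eq:three} have the same degree
$$
\mu=Nu+w-1,
$$
and $\deg b_i<\mu$ for large $L$. The relations \eqref{eq:PQ}, \eqref{eq:rec}, and \eqref{eq:key} remain valid. By \eqref{eq:rec}, the finite supremum $S$ of the $|e_i|$ satisfies $S\le\max\{2^{-\mu},S/2\}$. Hence $S\le2^{-\mu}$, and \eqref{eq:rec} then gives $|e_i|=2^{-\mu}$ for every $i$.

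Let $q$ be a nonzero polynomial of degree less than $\mu$, so that $|qe_{i+1}|<1$, and let $r$ be any polynomial. If $z\ne0$ in \eqref{eq:key}, then $|qT^jy_i-r|\ge1/|G|\ge2^{-\mu}$. If $z=0$, then $G$ divides $q$, and $|qT^jy_i-r|\ge|e_{i+1}|=2^{-\mu}$. Therefore $\Vert qT^kx(\bs)\Vert\ge2^{-\mu}$ for every $k\ge0$. The same bound holds for every word in $X(C',D')$, since each is a suffix of such an $\bs$.

We iterate this step from the pair $(0,1)$, with $\mu$ tending to infinity. The fractional part of $x(\bs)$, for any $\bs$ in the intersection of the sets $X(C_j,D_j)$, has the required property.
\end{proof}

\section{Further problems}

The numbers constructed in Section 4 satisfy \eqref{eq:PLC}. Indeed, at the beginning of a run of period $U$, it follows from \eqref{eq:size} and \eqref{eq:three} that $b_i|e_i|\le2p^{-L}$, and $L$ tends to infinity along the construction. The set $\mathcal Q$ which we obtain is very sparse. A set $\mathcal Q$ in which the ratios of consecutive elements are bounded would give a counterexample to the $p$-adic Littlewood conjecture.

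\begin{problem}
Let $(Q_j)_{j\ge1}$ be an increasing, unbounded sequence. Assume that there are a real number $\xi$ and $c>0$ such that $\Vert qp^k\xi\Vert\ge c/Q_j$ for all $j\ge1$, $k\ge0$, and $1\le q\le Q_j$. Can the sequence $(\log Q_{j+1}/\log Q_j)_{j\ge1}$ be bounded?
\end{problem}

The loss of $\eps$ in Theorems \ref{Th:EK} and \ref{Th:K} is caused by \eqref{eq:adm}, and it disappears in Theorem \ref{Th:F}.

\begin{problem}
Does there exist a pair $(\alpha,\beta)$ in $\R\times\Z_p$, with $\alpha$ and $\beta$ irrational, for which the upper limit of $E(\alpha,\beta;Q)$ is equal to $1$?
\end{problem}

In the proof of Theorem \ref{Th:EK}, the numbers $\alpha$ and $\beta$ are constructed together. We do not know whether $\alpha$ can be prescribed. The case $\alpha=0$ of \eqref{eq:EK} is the one studied in \cite{BB22}.

\begin{problem}
Does there exist a nonzero $\beta$ in $\Q_p$ such that $(0,\beta)$ is exceptional?
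\end{problem}

\end{document}
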